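\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\aD}{\mathsf{D}}
\newcommand{\bp}{\bar\psi}

\title{\bf Extended Multimetric Supergravities\\ in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct off-shell $\cN=2$ supergravity extensions of three-dimensional multimetric gravities with star-shaped or determinant potentials, and of minimal massive gravity. Each massive graviton comes from an $SU(1,1|1)$ Chern--Simons multiplet, supplemented by a Chern--Simons term for a composite vector multiplet. The actions are supersymmetric to all orders in the fermions, and their metric sector is exactly the given bosonic theory. Around every generic solution of that theory, the superpartners propagate one vector mode and one Dirac gravitino mode for each massive graviton. The spectrum around the Minkowski or anti-de Sitter vacuum is free of ghosts and tachyons. The counting does not cover backgrounds on which the massive vectors are switched on.
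\end{abstract}

\tableofcontents

\section{Introduction}

Non-derivative interactions among spin-2 fields generically excite the Boulware--Deser ghost \cite{BD}. The potentials that avoid it were found for one massive graviton in \cite{dRGT}, extended to two dynamical metrics in \cite{HR}, and written in terms of vielbeins in \cite{HiRo}. With more than two vielbeins the couplings must be restricted further \cite{dRT}. The known consistent choices are built from pairwise couplings arranged on a tree and from the determinant of a sum of vielbeins \cite{HSM,FH1,FH2}. In three dimensions such theories take a Chern--Simons-like form \cite{ZDG,CSlike,ABM}, which they share with minimal massive gravity \cite{MMG}.

Much less is known about their supersymmetric versions. Del Monte, Francia and Grassi \cite{DFG} proposed $\cN=1$ potentials in one to four dimensions, written as integral forms in several supervielbeins. They left open the full component expansion and the conditions on the couplings, and hence the spectrum. Later work in four dimensions has dealt with free multiplets and cubic vertices \cite{OT,Z1,EJP,BCDL,Z2}. The closest non-linear result is the minimal massive supergravity of Deger, Geiller, Rosseel and Samtleben \cite{DGRS1,DGRS2}. It has $\cN=1$ supersymmetry and one massive graviton, and was constructed in components up to quartic order in the fermions. Its authors raised the questions of a superspace formulation and of extended supersymmetry. Massive $\cN=2$ supergravities are known in the different setting of a single metric with higher-derivative terms \cite{ABBOS,KNT}. There, the $\cN=(2,0)$ invariants of \cite{ABBOS} were found to allow no ghost-free massive spin-2 multiplet in anti-de Sitter space.

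The purpose of this paper is to construct three-dimensional multimetric supergravities with $\cN=2$ supersymmetry and to determine what they propagate. We know of no earlier non-linear example with extended supersymmetry. We do not use the potentials of \cite{DFG}. Instead we keep a single superspace and trade every further dreibein for two gauge connections, which we call \emph{links}. Each link is promoted to a connection $\mathcal A_i$ for the supergroup $SU(1,1|1)$, accompanied by a chiral Stueckelberg field. From these one can form a composite abelian vector multiplet $\tilde V_i$. Our Lagrangian is
\begin{equation}\label{main}
\begin{split}
\cL={}&m_0\,\cL_{\rm SG}+\frac\nu2\,\cL(V_0,V_0)\\
&+\sum_{i=1}^n\kappa_i\left[\cL_G(\mathcal A_i)+\frac{k_i-\mu}{4k_i}\,\cL(\tilde V_i,\tilde V_i)+\frac{k_i^2-\mu^2}{k_i}\,\cL(\tilde V_i,V_0)\right].
\end{split}
\end{equation}
Here $\cL_{\rm SG}$ is the off-shell $\cN=(2,0)$ supergravity Lagrangian, with compensator $V_0$, while $\cL_G$ and $\cL(\cdot,\cdot)$ are the non-abelian and abelian super Chern--Simons terms. The constants $m_0,\mu,\kappa_i,k_i$ parametrise the bosonic theory, and $\nu$ is fixed by \eqref{nu}. Every term is separately invariant under local supersymmetry, off shell and to all orders. For the range of parameters \eqref{range} we show the following.
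\begin{enumerate}
\item[(i)] The metric sector of \eqref{main} is exactly the multimetric theory of Section \ref{sec:multi}, and every solution of the latter solves the supergravity equations. This includes any number of dreibeins with a star-shaped or a determinant potential.
\item[(ii)] Around every generic such solution, the remaining fields carry one bosonic and two fermionic degrees of freedom for each massive spin-2 mode of the vacuum.
\item[(iii)] The vacuum preserves four supercharges. Its local excitations form multiplets of helicities $\pm(2,\frac32,\frac32,1)$, none of which is a ghost or a tachyon.
\end{enumerate}

Statement (ii) is weaker than a full non-linear absence of ghosts. It holds for non-linear configurations of the metrics, but we have not established it when the massive vectors have a background value, and we expect that further terms would be needed there. Our method is also specific to three dimensions.

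Sections \ref{sec:multi} and \ref{sec:super} collect what we need about multimetric gravity and $\cN=2$ superspace. Section \ref{sec:link} treats a single link and explains the coefficients in \eqref{main}. In Section \ref{sec:full} we assemble the theory and derive (i) and (ii), and in Section \ref{sec:spec} we derive (iii). Open problems are listed in the Outlook. The Appendix contains the two longer component computations.

\section{Multimetric Gravity in Three Dimensions}\label{sec:multi}

We use signature $(-++)$ and real matrices with $\gamma_a\gamma_b=\eta_{ab}+\epsilon_{abc}\gamma^c$, $\epsilon_{012}=1$. Wedge products are understood, and Lagrangians are three-forms modulo exact terms. Dreibeins and Lorentz connections are traceless matrices, so that $E=E^a\gamma_a$, $D_\omega E=dE+\omega E+E\omega$ and $R=d\omega+\omega\omega$. With $\vol=E^0E^1E^2$,
\begin{equation}\label{ids}
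E^aE^bE^c=-\epsilon^{abc}\,\vol,\qquad E^aEE=2\gamma^a\,\vol,\qquad \tr E^3=12\,\vol .
\end{equation}
The form $2\tr(ER)$ is the Ricci scalar times $\vol$. The Lagrangian
\begin{equation}
\cL_{\rm EH}[E]=2\tr\Big(ER+\frac{\mu^2}3E^3\Big)
\end{equation}
has an anti-de Sitter vacuum of radius $1/2|\mu|$, or a Minkowski vacuum if $\mu=0$.

The multimetric theories of interest contain dreibeins $E,e_1,\dots,e_N$:
\begin{equation}\label{star}
\cL=m_0\,\cL_{\rm EH}[E]+\sum_{I=1}^Nm_I\,\cL_{\rm EH}[e_I]+\frac23\sum_{I=1}^Ng_I\tr\big(e_I^3-3E^2e_I+2E^3\big),
\end{equation}
with $m_I>0$ and $g_I>0$. The cosmological terms are arranged so that there is a vacuum with $e_I=E$. For $m_0>0$ this is the star-shaped model of \cite{ZDG,ABM}. For $m_0=0$ the invertible dreibein $E$ is auxiliary. Its equation gives $E=\sum_Ig_Ie_I/g$, with $g=\sum_Ig_I$, and the potential becomes
\begin{equation}\label{det}
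\frac23\tr\Big[\sum_Ig_Ie_I^3-\frac1{g^2}\Big(\sum_Ig_Ie_I\Big)^3\Big].
\end{equation}
This is the determinant interaction of \cite{HSM}. For $N=2$ it is the general bigravity potential in which both mixed terms contribute positively to the graviton mass.

Following the treatment of minimal massive gravity in \cite{DGRS1}, we work with connections $A_1,\dots,A_n$ in place of the $e_I$. Let $\CS(A)=\tr(AdA+\frac23A^3)$, and introduce the constants
\begin{equation}
k_i^\pm=k_i\pm\mu,\qquad p_i=k_i^+k_i^-,\qquad P=\sum_i\kappa_ip_i .
\end{equation}
The bosonic theory that we shall supersymmetrize is
\begin{equation}\label{grav}
\cL_{\rm grav}=m_0\,\cL_{\rm EH}[E]+\sum_{i=1}^n\kappa_i\Big[\CS(A_i)-p_i\tr(ED_{A_i}E)+\frac43\,p_ik_i\tr E^3\Big].
\end{equation}
For $n=1$ it is minimal massive gravity. To recover \eqref{star}, assign to each $e_I$, with independent spin connection $\varpi_I$, two links
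\begin{equation}
A=\varpi_I\pm k_Ie_I,\qquad (\kappa,k)=\pm\Big(\frac{m_I}{2k_I},\,k_I\Big),\qquad k_I^2=\mu^2+\frac{g_I}{m_I},
\end{equation}
and use $\CS(\varpi+ke)-\CS(\varpi-ke)=4k\tr(eR[\varpi])+\frac43k^3\tr e^3$. Throughout the paper we assume
\begin{equation}\label{range}
\kappa_ik_i>0,\quad k_i^2>\mu^2,\qquad\text{and either}\quad{\rm (A)}\ m_0>0\quad\text{or}\quad{\rm (B)}\ m_0=P=0 .
\end{equation}
These conditions hold for all the models \eqref{star}. We set $n_*=n$ in case (A) and $n_*=n-2$ in case (B). This will turn out to be the number of massive spin-2 modes, each with one helicity.

Let $\omega$ be the Levi-Civita connection of $E$, and write
\begin{equation}
K_i=A_i-\omega=E^aK_{i\,ab}\gamma^b,\qquad [K_i]=K_{i\,a}{}^a,\qquad h_i=K_i-k_iE .
\end{equation}
The field equations of \eqref{grav} are
\begin{equation}\label{eom}
dA_i+A_iA_i=p_iEE,\qquad m_0(R+\mu^2EE)=\sum_i\kappa_ip_i(Eh_i+h_iE),
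\end{equation}
and the vacuum is $h_i=0$, $R=-\mu^2EE$. The Bianchi identity for the first equation says that $K_{i\,ab}$ is symmetric, or
\begin{equation}\label{symm}
EK_i=K_iE .
\end{equation}
The constraints that remove the Boulware--Deser ghost from the bosonic models are analysed in \cite{CSlike,ABM,MMG,HSM,FH1}. We shall reproduce these models exactly and do not repeat that analysis.

\section{Elements of $\cN=2$ Superspace}\label{sec:super}

\subsection{Vector Multiplets}

We work in the conformal superspace of \cite{BKNT}. Two of its properties matter here. Its torsion is that of flat superspace, and on primary superfields the spinor derivatives anticommute as they do in flat superspace.

The supervielbein consists of $E$, a column $\psi$ and a row $\bp$. We use the same letters for superforms and for their restrictions to space-time, where $\psi$ is the gravitino. Signs are governed by form degree plus Grassmann parity. Thus $d$, $E^a$ and gaugini are odd, while $\psi$ and $\bp$ are even. Complex conjugation preserves the order of factors. We put $\psi^c=\psi^T\varepsilon$, with $\varepsilon$ the antisymmetric $2\times2$ symbol, and $\bp=(\psi^*)^c$. For a $2\times2$ matrix $U$ we denote by $U_0$ its traceless part and by $U^\vee=\tr U-U$ its adjugate. The torsion constraints read
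\begin{equation}\label{torsion}
\nabla E=-(\psi\bp)_0,\qquad\nabla\psi=0 .
\end{equation}
The $R$-symmetry connection $r$ acts on $\psi$ through $\omega-\frac12r$. On zero-forms we split
\begin{equation}
\nabla=E^a\nabla_a+\delta,\qquad\delta=\delta_\psi+\delta_{\bp},
\end{equation}
where $\delta_\psi$ and $\delta_{\bp}$ are linear in $\psi$ and $\bp$ respectively.

An abelian vector multiplet $V=(B,\sigma,\lambda,\aD)$ is a super one-form $B$ whose curvature along two spinor directions is proportional to $\bp\psi$. The Bianchi identity then gives
\begin{gather}
dB=\sigma\,\bp\psi+\bp E\lambda+\bar\lambda E\psi-2\epsilon_{abc}E^aE^bf^c,\label{vec}\\
\delta\sigma=\tfrac12(\bp\lambda-\bar\lambda\psi),\qquad\delta\lambda=U\psi,\qquad\aD=\tfrac12\tr U .\label{vec2}
\end{gather}
The fields $\sigma$ and $\aD$ are real, while $B$, $f$ and $r$ are imaginary. For bosonic configurations and any one-form $w$ one has $w\,dB=-4\,w\cdot f\,\vol$. A non-abelian multiplet obeys the same equations with gauge-covariant derivatives.

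\subsection{Invariant Three-Forms}

A closed super three-form that is superconformally invariant defines, on restriction to space-time, a locally supersymmetric action. For two abelian multiplets such a form is \cite{KN}
\begin{equation}\label{BF}
\begin{split}
\cL(V,V')={}&B\,dB'+2\sigma\sigma'\,\bp E\psi+\bp EE(\sigma\lambda'+\sigma'\lambda)+(\sigma\bar\lambda'+\sigma'\bar\lambda)EE\psi\\
&+4\,\vol\,\big(2\sigma\aD'+2\sigma'\aD-\bar\lambda\lambda'-\bar\lambda'\lambda\big).
\end{split}
\end{equation}
The coefficients in our conventions follow from $d\cL=0$, using
\[
\bp\,\nabla E=-\tfrac12(\bp\psi)\bp,\qquad\nabla(EE)=E\psi\bp-\psi\bp E,\qquad d\,\vol=-\tfrac14\bp EE\psi .
\]
For a Lie algebra with an invariant bilinear form, the invariant is the Chern--Simons form plus the remaining terms of \eqref{BF}, contracted with that bilinear form \cite{KN}. The same holds for a Lie superalgebra, as one sees by applying the result to the even part of its tensor product with a Grassmann algebra.

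Poincar\'e supergravity of type $(2,0)$ uses an abelian multiplet $V_0=(C,\sigma_0,\lambda_0,\aD_0)$ as compensator \cite{HIPT,KLRST,ABBOS}. We fix the superconformal gauge by $\sigma_0=1$, $\lambda_0=0$ and a vanishing dilatation connection. From now on $f$ denotes the dual field strength of $C$. The off-shell invariant (see eq.~(2.43) of \cite{ABBOS} for its bosonic part) reads in our normalisation
\begin{equation}\label{SG}
\cL_{\rm SG}=2\tr(ER)+2\bp D_\omega\psi+r\,dC-8\,\vol\,(\aD_0^2-f^2)+\dots
\end{equation}
The dots are fermionic terms that are quartic or contain $r$ or $f$, and we shall not need them. No term $\aD_0\,\bp E\psi$ occurs, since the field equation of $\aD_0$ must be supercovariant. The cosmological invariant is
\begin{equation}\label{cc}
\tfrac12\cL(V_0,V_0)=\tfrac12C\,dC+\bp E\psi+8\aD_0\,\vol .
\end{equation}

\section{A Single Link}\label{sec:link}

In this section we drop the index $i$.

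\subsection*{Superfields}

We enlarge $A$ to a superconnection $\mathcal A=(A,B,\Psi,\bar\Psi)$ for $SU(1,1|1)$, the supergroup that also underlies $(2,0)$ anti-de Sitter supergravity \cite{AT}. Its curvatures are
\begin{equation}\label{curv}
\begin{aligned}
F&=dA+AA+(\Psi\bar\Psi)_0,&\qquad\Upsilon&=d\Psi+(A-\tfrac12B)\Psi,\\
\cG&=dB+\bar\Psi\Psi,&\bar\Upsilon&=d\bar\Psi-\bar\Psi(A-\tfrac12B).
\end{aligned}
\end{equation}
The reality condition is $\bar\Psi=\varsigma(\Psi^*)^c$, where $\varsigma$ is the sign of $k$. The invariant four-form is $\tr F^2-\frac12\cG^2+2\bar\Upsilon\Upsilon$. We impose the usual vector multiplet constraint, so that up to terms of order $E^2$
\begin{equation}\label{Gvec}
\begin{aligned}
F&=\sigma^A\,\bp\psi+\bp E\lambda^A+\bar\lambda^AE\psi,&\qquad\Upsilon&=\varrho\,\bp\psi+XE\psi+\bp EY,\\
\cG&=\sigma\,\bp\psi+\bp E\lambda+\bar\lambda E\psi,&\bar\Upsilon&=\bar\varrho\,\bp\psi+\bp E\bar X+\bar YE\psi .
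\end{aligned}
\end{equation}
The components along the odd generators have reversed statistics: $\varrho$ is fermionic, while the gaugini $X$ and $Y$ are bosonic. The auxiliary partners of $\sigma,\sigma^A,\varrho$ are $\aD,\aD^A,\aD^Q$.

We add a covariantly chiral superfield of weight zero with values in the purely odd coset $SU(1,1|1)/U(1,1)$. Its value is a line in the defining representation $\mathbb C^{2|1}$, and the odd gauge transformations can rotate this line to the third axis. In this gauge, chirality means that $\Psi$ has no component along $\bp$:
\begin{equation}\label{chiral}
\Psi=M\psi+E^a\chi_a,\qquad\bar\Psi=\bp\bar M+E^a\bar\chi_a,\qquad\bar M=\varsigma M^{*\vee}.
\end{equation}
The chiral multiplet thus contributes a bosonic primary $2\times2$ matrix $M$ and an auxiliary fermion $\eta$, defined by $\delta_\psi M=\eta\,\psi^c$. Nothing so far implies a field equation. From now on $\nabla$ also contains the connection $A-\frac12B$ of the residual group $U(1,1)$.

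Write $\bar MM=s+v^a\gamma_a$, where $s$ is real and $v^a$ is imaginary, and let $\hat v=v_aE^a$. By \eqref{curv} and \eqref{chiral}, the part of $dB$ along two spinor directions is $(\sigma-s)\bp\psi-v_a\,\bp\gamma^a\psi$. The second term cancels in $d(B-2\hat v)$, because $\nabla E^a=-\frac12\bp\gamma^a\psi$. Hence
\begin{equation}\label{comp}
\tilde B=B-2\hat v,\qquad\tilde\sigma=\sigma-s
\end{equation}
define an off-shell abelian vector multiplet $\tilde V$. Its other components are computed in Appendix \ref{app:comp}. Up to terms proportional to $\sigma^A$ or $\varrho$, they are $\tilde\lambda=\lambda+\Lambda$, with $\Lambda$ given in \eqref{Lambda}, and
\begin{equation}\label{Dtilde}
\begin{split}
\tilde\aD={}&\aD+\tr(\bar MX-\bar XM)-\sigma s+s^2-v^2\\
&-\tfrac14\tr\gamma^a(\bar M\nabla_aM-\nabla_a\bar M\,M)-\tfrac14\bar\chi^a\chi_a+\bar\eta\eta .
\end{split}
\end{equation}

\subsection*{Action}

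We consider the invariant
\begin{equation}\label{link}
\cL_{\rm link}=\cL_G(\mathcal A)+\frac c2\,\cL(\tilde V,\tilde V)+\beta\,\cL(\tilde V,V_0),
\end{equation}
with $c\neq1$ and $\beta$ arbitrary for the moment. The Chern--Simons invariant of the supergroup is
\begin{equation}\label{LG}
\cL_G=\CS(A)+2\bar\Psi\Upsilon-\tfrac12\cL(V,V)+8\,\vol\,\tr(\bar XX)+\dots,
\end{equation}
where $V$ stands for the components $(B,\sigma,\lambda,\aD)$. The $X$-term is the gaugino term of \eqref{BF}, with the matrix $\lambda\bar\lambda$ replaced by $\bar XX$. The dots contain three kinds of terms: the products of $\aD^A$ with $\sigma^A$ and of $\aD^Q$ with $\bar\varrho$, gravitino terms proportional to $\sigma^A$ or $\varrho$, and non-degenerate bilinears in $\lambda^A$ and in $Y$.

The fields $\aD^A,\aD^Q,\lambda^A,Y$ do not enter $\tilde V$. Their equations therefore set $\sigma^A=\varrho=\lambda^A=Y=0$, which removes the dots. The field $\aD$ is a multiplier imposing
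\begin{equation}\label{sigma}
\sigma=c\,\tilde\sigma+\beta,\qquad\text{that is,}\qquad\sigma=\frac{\beta-cs}{1-c}.
\end{equation}
The combination $\tilde\aD-\aD$ then appears with coefficient $8\sigma\,\vol$. Completing the square gives $X=\sigma M$ and $\bar X=-\sigma\bar M$. The bosonic part of \eqref{link} becomes
\begin{equation}\label{bos1}
\begin{split}
\cL_{\rm link}={}&\CS(A)-\tfrac12BdB+\tfrac c2\tilde Bd\tilde B+\beta\tilde BdC-\sigma\tr EE(\bar M\nabla M-\nabla\bar M\,M)\\
&+8\,\vol\,\big[\sigma s(\sigma+s)-\sigma v^2+\beta(\sigma-s)\aD_0\big].
\end{split}
\end{equation}

Near $M\propto1$ we fix $U(1,1)$ by the algebraic condition $M=\rho(1+\xi)$, with $\rho>0$ and $\xi$ traceless and imaginary. This identifies the gauge group of $A$ with the Lorentz group. With $t=\varsigma\rho^2$ we have $s=t(1+\xi^2)$ and $v=2t\xi$, and
\begin{equation}
\bar M\nabla M-\nabla\bar M\,M=t\,[\xi,D_\omega\xi]+2t(1+\xi)K(1+\xi)-(B-r)\bar MM .
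\end{equation}
From \eqref{ids} one finds $\tr(EEK)=4[K]\,\vol$ and $\tr(EE[\xi,D_\omega\xi])=8\hat\xi d\hat\xi$. Writing $vKv=v^aK_{ab}v^b$, we obtain the exact bosonic Lagrangian
\begin{equation}\label{bos2}
\begin{split}
\cL_{\rm link}={}&\CS(A)+8\,\vol\,\big[\sigma s\,(\sigma+s-[K])+\beta(\sigma-s)\aD_0\big]\\
&-\tfrac12BdB+\tfrac c2\tilde Bd\tilde B+\beta\tilde BdC-\frac{2\sigma}t\,\hat v\,d\hat v\\
&+4\sigma\,\vol\,\Big[(B-r)\cdot v-2v^2-\frac1t\big(vKv-v^2[K]\big)\Big].
\end{split}
\end{equation}

\subsection*{Choice of the Couplings}

The first line of \eqref{bos2} has the form of a link in \eqref{grav}, since $\tr(ED_AE)=8[K]\,\vol$. However, the constant $p$ is replaced by the field $\sigma s$. If $\sigma s$ varies linearly around the vacuum, eliminating $s$ produces a term quadratic in $[K]$ and spoils the Fierz--Pauli structure. This is what happens for $c=0$.

We therefore require $\sigma s$ to be stationary, with value $p$, at $s=k^+$. This fixes
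\begin{equation}\label{tune}
c=\frac{k^-}{2k},\qquad\beta=\frac pk,
\end{equation}
which are the coefficients in \eqref{main}. Indeed, \eqref{sigma} now gives
\begin{equation}\label{u}
s=k^+(1+u),\qquad\sigma=k^-(1-u),\qquad\sigma s=p\,(1-u^2),
\end{equation}
where $u$ parametrises the departure from the vacuum.

The same choice removes an unwanted vector. At $u=0$ and to second order in the vectors, the kinetic terms of $\tilde B$ and $\hat v$ form a perfect square:
\begin{equation}\label{square}
-\tfrac12BdB+\tfrac c2\tilde Bd\tilde B-\frac{2k^-}{k^+}\hat vd\hat v=-\frac{k^+}{4k}\Big(\tilde B+\frac{4k}{k^+}\hat v\Big)d\Big(\tilde B+\frac{4k}{k^+}\hat v\Big).
\end{equation}
Only one combination is dynamical, and $v$ is auxiliary.

\section{The Multimetric Theory}\label{sec:full}

We now take $n$ links with the couplings \eqref{tune}, and complete the definition of \eqref{main} by
\begin{equation}\label{nu}
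\nu=2\mu\Big(m_0+\sum_i\frac{\kappa_ip_i}{k_i}\Big).
\end{equation}

\subsection*{The Metric Sector}

The fermions and the vectors $B_i,v_i,C,r$ appear at least quadratically, so they can consistently be set to zero. Put $\aD_0=\mu+\Delta$. By \eqref{u}, $\sigma+s=2(k+\mu u)$ and $\sigma-s=-2(\mu+ku)$. The square bracket in the first line of \eqref{bos2} then equals
\begin{equation}
p\,(2k-[K])-\frac{2\mu p}k\,\aD_0+p\,\big([K]-2k-2\mu u\big)u^2-2p\,u\Delta .
\end{equation}
The second term cancels against the sum in \eqref{nu}. Adding \eqref{SG} and \eqref{cc}, we find exactly
\begin{gather}
\cL=\cL_{\rm grav}+\cL_{\rm aux},\label{split}\\
\cL_{\rm aux}=8\,\vol\,\Big\{-m_0\Delta^2+\sum_i\kappa_ip_i\Big[\big([K_i]-2k_i-2\mu u_i\big)u_i^2-2u_i\Delta\Big]\Big\}.
\end{gather}
Since $\cL_{\rm aux}$ starts at second order in $u_i$ and $\Delta$, their equations are solved by $u_i=\Delta=0$ for arbitrary $E$ and $A_i$. This proves (i).

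The solution $u_i=\Delta=0$ is isolated whenever the Hessian of $\cL_{\rm aux}$ is invertible. In the vacuum $[K_i]=3k_i$, and the determinant of the Hessian is proportional to $(m_0+\sum_i\kappa_ip_i/k_i)\prod_j\kappa_jp_jk_j$. This is positive by \eqref{range}.

We now expand to second order around any solution of \eqref{eom}, with a spacelike slicing and a frame adapted to it. The quadratic action is a sum of four decoupled pieces: that of $\cL_{\rm grav}$ itself, the algebraic piece from $\cL_{\rm aux}$, a vector piece $\cL_V$ and a fermionic piece $\cL_F$. In each of the last three we meet determinants that depend algebraically on the $K_{i\,ab}$ and do not vanish in the vacuum. We call the solution \emph{generic} if none of them vanishes on it. In particular, this holds whenever all $K_{i\,ab}$ are close enough to $k_i\eta_{ab}$.

\subsection*{Vectors}

Define
\begin{equation}
W_i=\tilde B_i+\frac{4k_i}{k_i^+}\hat v_i-2k_i^-C,\qquad\mathcal K_{i\,ab}=K_{i\,ab}+(4k_i-[K_i])\,\eta_{ab},
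\end{equation}
so that $B_i=W_i+2k_i^-C-2(k_i^-/k_i^+)\hat v_i$. In the vacuum $\mathcal K_i=2k_i\eta$. Inserting this in \eqref{bos2} and using \eqref{square} and \eqref{nu} gives
\begin{equation}\label{LV}
\begin{split}
\cL_V={}&m_0\,(r\,dC+8f^2\,\vol)+(\mu m_0+P)\,CdC-\sum_i\frac{\kappa_ik_i^+}{4k_i}\,W_idW_i\\
&+4\,\vol\sum_i\kappa_ik_i^-\Big[v_i\cdot(W_i+2k_i^-C-r+4f)-\frac1{k_i^+}\,v_i\mathcal K_iv_i\Big].
\end{split}
\end{equation}

The counting rests on an elementary fact. Take $q$ one-forms with a constant invertible Chern--Simons matrix. Let the mass term depend on only $q-2$ combinations of them, and let its time-time block be invertible on these. The spatial components span a phase space of dimension $2q$ per point. Of the time components, $q-2$ are determined algebraically. The other two impose the Gauss laws of two abelian gauge symmetries, which are first class. There remain $q-2$ degrees of freedom.

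In case (A), let $j=\sum_i\kappa_ik_i^-v_i$ and make the invertible substitution $r=r'+2(f+j/m_0)$. The terms of \eqref{LV} that contain $r$ or $f$ become
\begin{equation}
m_0\,r'dC-\vol\,\Big(4\,r'\cdot j+\frac8{m_0}\,j^2\Big).
\end{equation}
The $v_i$ now appear without derivatives. In the vacuum their quadratic form is $\eta_{ab}$ times a negative-definite matrix, by \eqref{range}. They can thus be eliminated on generic backgrounds. This leaves a mass term for the $n$ combinations $W_i+2k_i^-C-r'$, with a generically invertible time-time block. The Chern--Simons matrix of $(C,r',W_i)$ is invertible, so $q=n+2$.

In case (B), put $r=r'+4f$. Then $r'$ and $C$ are multipliers imposing
\[
\sum_i\kappa_ik_i^-v_i=0,\qquad\sum_i\kappa_i(k_i^-)^2v_i=0 .
\]
These conditions are independent, because $P=0$ forces the $k_i$ to take both signs. The vacuum quadratic form remains definite on the allowed $v_i$. Eliminating them gives a mass term for $n-2$ combinations of the $W_i$, so $q=n$.

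In both cases the vectors carry $n_*$ degrees of freedom.

\subsection*{Gravitini}

Write $\Psi_i=\rho_i\Phi_i$. In Appendix \ref{app:ferm} we eliminate the auxiliary fermions $\lambda_i$ and $\eta_i$ and find
\begin{equation}\label{LF}
\begin{split}
\cL_F={}&2m_0\,\bp(D_\omega+\mu E)\psi+2\sum_i\kappa_ik_i^+\,\bar\Phi_iD_{A_i}\Phi_i\\
&+2\sum_i\kappa_ip_i\big(\bar\Phi_iE\Phi_i-2\bp E\Phi_i-2\bar\Phi_iE\psi+2\bp E\psi\big).
\end{split}
\end{equation}
The inverse dreibein has disappeared, so the time components of all the gravitini enter linearly. The field equations are
\begin{equation}\label{eomF}
D_{A_i}\Phi_i+k_i^-E(\Phi_i-2\psi)=0,\qquad m_0(D_\omega+\mu E)\psi+2\sum_i\kappa_ip_iE(\psi-\Phi_i)=0 .
\end{equation}
Local supersymmetry acts as
\begin{equation}\label{susy}
\delta_\epsilon\psi=(D_\omega+\mu E)\epsilon,\qquad\delta_\epsilon\Phi_i=(D_{A_i}-k_i^-E)\epsilon=\delta_\epsilon\psi+h_i\epsilon .
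\end{equation}
This can be verified directly. The variations of the two equations \eqref{eomF} are
\[
\big[dA_i+A_iA_i-p_iEE+k_i^-(EK_i-K_iE)\big]\epsilon,\qquad\Big[m_0(R+\mu^2EE)-2\sum_i\kappa_ip_iEh_i\Big]\epsilon,
\]
and both vanish by \eqref{eom} and \eqref{symm}.

In case (A) there are $n+1$ dynamical gravitini. In case (B), $\psi$ is a multiplier that imposes $\sum_i\kappa_ip_i\Phi_i=0$, since $E\zeta=0$ implies $\zeta=0$ for a spinor one-form $\zeta$. In both cases we are left with $q=n_*+1$ Dirac one-forms $\mathbf\Phi$ and
\begin{equation}\label{conn}
\cL_F=2\,\bar{\mathbf\Phi}\,G\,\mathbf D\mathbf\Phi ,
\end{equation}
where $\mathbf D$ is a connection built from the background. The constant matrix $G$ is ${\rm diag}(m_0,\kappa_ik_i^+)$ in case (A), and the restriction of ${\rm diag}(\kappa_ik_i^+)$ in case (B). It is positive definite. The transformation \eqref{susy} is $\mathbf D$ applied to $(\epsilon,\dots,\epsilon)$. Hence the curvature $\mathbf R=\mathbf D^2$, which is algebraic in the $K_i$ by \eqref{eom}, annihilates all such vectors.

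The spatial components of $\mathbf\Phi$ span a phase space of real dimension $8q$ per point. The time components impose the $4q$ real constraints $(\mathbf D\mathbf\Phi)_{12}=0$. The bracket of two constraints contains no derivatives and is given by the matrix $G\mathbf R_{12}$. By the previous paragraph, its real rank is at most $4(q-1)$.

In the vacuum, $\mathbf D=D_\omega+\mathbf mE$ with a constant matrix $\mathbf m$, and $\mathbf R=(\mathbf m^2-\mu^2)EE$. We show in Section \ref{sec:spec} that $\mathbf m$ has the eigenvalue $\mu$ once, and that all its other eigenvalues exceed $|\mu|$ in modulus. The rank is therefore exactly $4(q-1)$ in the vacuum, and on generic backgrounds. The $4(q-1)$ second-class constraints fix their multipliers, and the other four generate \eqref{susy}. No secondary constraints arise. The physical phase space has dimension
\begin{equation}
8q-2\cdot4-4(q-1)=4n_* ,
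\end{equation}
that is, $2n_*$ fermionic degrees of freedom. This completes the derivation of (ii).

\section{Spectrum}\label{sec:spec}

In the vacuum, each sector is solved by diagonalising a constant matrix. All three are governed by the function
\begin{equation}\label{Z}
Z(z)=m_0+\sum_i\frac{\kappa_ip_i}{k_i-z}.
\end{equation}
Assume first that the $k_i$ are distinct. In the variable $x=1/z$,
\begin{equation}
\frac Zx=\frac{m_0}x+\sum_i\frac{\kappa_ip_i/k_i}{x-1/k_i}.
\end{equation}
All residues are positive, so there is exactly one zero between consecutive poles, the derivative is negative there, and there are no other zeros. In case (B) one of these zeros is $x=0$, because $P=0$. Hence $Z$ has $n_*$ finite roots. They are real and simple and satisfy
\begin{equation}\label{roots}
|z|>\min_i|k_i|>|\mu|,\qquad z\,Z'(z)>0 .
\end{equation}
Moreover $Z(\pm\mu)=m_0+\sum_i\kappa_ik_i^\pm>0$.

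\subsection*{Spin 2}

Let $e$ be a fluctuation of $E$ that obeys $D_\omega e+z(Ee+eE)=0$, so that the spin connection varies by $ze$. The first equation in \eqref{eom} is solved by letting $A_i$ vary by $p_ie/(k_i-z)$. The second one reduces to $(z^2-\mu^2)Z(z)=0$. The values $z=\pm\mu$ are the two gauge modes, and each root of $Z$ gives one massive mode of Fierz--Pauli mass squared $4(z^2-\mu^2)>0$. These $n_*+2$ eigenvectors exhaust the dynamical one-forms, which are $E,\omega,A_i$ in case (A) and the $A_i$ in case (B).

The coefficient of $\tr(eD_\omega e)$ in the quadratic action is
\begin{equation}
\Gamma_2=2m_0z+\sum_i\kappa_i\Big[\frac{p_i^2}{(k_i-z)^2}-p_i\Big]=2zZ+(z^2-\mu^2)Z' .
\end{equation}
For a Fierz--Pauli field with the standard sign this coefficient is a positive multiple of $z$, for both helicities. By \eqref{roots} the same is true of all our massive modes. For the gauge modes $\Gamma_2=\pm2\mu Z(\pm\mu)$, as in Einstein gravity with a positive Newton constant.

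\subsection*{Spin 3/2}

Let $\psi$ obey $(D_\omega+(2z-\mu)E)\psi=0$. The first equation in \eqref{eomF} gives $\Phi_i=k_i^-\psi/(k_i-z)$, and the second reduces to $(z-\mu)Z(z)=0$. These are $n_*+1$ eigenvectors of $\mathbf m$, and so a complete set. The eigenvalues are $\mu$ and the numbers $2z-\mu$, with $|2z-\mu|>|\mu|$ by \eqref{roots}, as anticipated. Since $G$ is positive, all the kinetic terms have the sign of the gravitino term in \eqref{SG}.

\subsection*{Spin 1}

Let $C$ obey the self-duality equation $f=-\frac12(z-\mu)C$, and set
\begin{equation}
r=-2zC,\qquad W_i=-\frac{2k_ik_i^-}{k_i-z}\,C,\qquad v_i=-\frac{(z-\mu)k_i^+}{2(k_i-z)}\,C .
\end{equation}
The equations of $W_i$ and $v_i$ that follow from \eqref{LV} hold identically. Those of $r$ and $C$ are proportional to $(z-\mu)Z(z)$ and $(z-\mu)^2Z(z)$. Each root of $Z$ thus gives one massive vector, and by Section \ref{sec:full} there are no others.

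At a root $r'=r$ in case (A), and the coefficient of $CdC$ is
\begin{equation}
(\mu-2z)m_0+P-\sum_i\frac{\kappa_ip_ik_ik_i^-}{(k_i-z)^2}=(\mu-2z)Z-z(z-\mu)Z' .
\end{equation}
Since $C$ is imaginary, the real field $C'=-iC$ has the Lagrangian
\begin{equation}
\Gamma_1\big[C'dC'-2(z-\mu)\,C'^2\,\vol\big],\qquad\Gamma_1=z(z-\mu)Z'(z).
\end{equation}
This is the self-dual model of \cite{TPvN}. Its energy is positive when the mass term has the Proca sign, that is, when $(z-\mu)\Gamma_1>0$. This again follows from \eqref{roots}.

\subsection*{Multiplets}

If $l$ of the $k_i$ coincide, $Z$ loses $l-1$ roots. In each sector they are replaced by $l-1$ modes with $z=k_i$, in which only these links are excited, with amplitudes orthogonal to the $\kappa_i$. Their kinetic terms are read off from \eqref{grav}, \eqref{LV} and \eqref{LF}, and have the right sign because $\kappa_ik_i>0$.

By \eqref{susy}, the vacuum is invariant under all the solutions of $(D_\omega+\mu E)\epsilon=0$. It therefore preserves four supercharges. For each of the $n_*$ values of $z$ we have found modes of spins $2,\frac32,\frac32,1$, with mass parameters $2z,\ 2z-\mu,\ 2z-\mu,\ 2z-2\mu$. Their common helicity sign is determined by the sign of $z$. In Minkowski space they are degenerate. In anti-de Sitter space their energies are spaced by half the inverse radius, as a $(2,0)$ multiplet requires. This proves (iii).

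For the models \eqref{star}, $Z=m_0+\sum_Ig_I/(k_I^2-z^2)$ is even, so the multiplets come in pairs of opposite helicity. With two dreibeins $E$ and $e_1$ there is one pair, whose graviton has mass squared $4g_1(1/m_0+1/m_1)$.

\section{Outlook}

We have given off-shell $\cN=2$ extensions of star-shaped and determinant multimetric gravities, and of minimal massive gravity, in three dimensions. The coefficients \eqref{tune} are fixed by the stationarity of $\sigma s$. The same choice makes the vector kinetic terms degenerate and gives the gravitino mass terms the Rarita--Schwinger form.

The main open problem concerns backgrounds with $v_i\neq0$. The coefficient $\sigma/t$ in \eqref{bos2} is field dependent, and nothing protects the degeneracy \eqref{square} away from $v=0$. We expect additional heavy modes on such backgrounds, unless further invariants are added to \eqref{main}. We have not determined whether suitable invariants exist. The problem is absent in the truncation to real fields, which is consistent because complex conjugation of all the fields is a symmetry. That truncation keeps one local supersymmetry and has no vectors. For $n=1$ its fermion bilinears have the structure found in \cite{DGRS1,DGRS2}.

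It would also be interesting to treat general tree graphs, to replace $V_0$ by a chiral compensator in order to obtain $\cN=(1,1)$ vacua, and to look for models with more supersymmetry. The exchange of a dreibein for two Chern--Simons connections has no counterpart in four dimensions, so that case will require a different idea.

\appendix
\section{Component Computations}

\subsection{The Composite Multiplet}\label{app:comp}

Let $\Pi=\psi\bp$ and $\bp^c=-\psi^*$, so that $\bp^c\psi^c=\Pi^\vee$. Terms proportional to $\sigma^A$ or $\varrho$ are dropped once no further derivative acts on them.

Insert \eqref{chiral} in the definitions of $\Upsilon$ and $\bar\Upsilon$ and compare with \eqref{Gvec}. The components along two spinor directions give
\begin{equation}\label{dM}
\delta M=\tfrac12\chi_a\bp\gamma^a+\varrho\bp+\eta\psi^c,\qquad\delta\bar M=\tfrac12\gamma^a\psi\bar\chi_a+\psi\bar\varrho+\bp^c\bar\eta .
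\end{equation}
The components along one spinor and one vector direction give
\begin{equation}
\delta_\psi\chi_a=(\nabla_aM-X\gamma_a)\psi,\qquad\delta_{\bp}\bar\chi_a=\bp(\nabla_a\bar M-\gamma_a\bar X).
\end{equation}
The Bianchi identities
\[
\nabla\Upsilon=(F-\tfrac12\cG)\Psi,\qquad\nabla\bar\Upsilon=-\bar\Psi(F-\tfrac12\cG),\qquad d\cG=\bar\Upsilon\Psi+\bar\Psi\Upsilon
\]
yield
\begin{equation}
\begin{aligned}
\delta_\psi\varrho&=\tfrac12(X-\sigma M)\psi,&\qquad\delta_{\bp}\sigma&=\tfrac12\bp\lambda+\bp\bar M\varrho,\\
\delta_{\bp}\bar\varrho&=\tfrac12\bp(\bar X+\sigma\bar M),&\delta_\psi\lambda&=(U-\bar XM)\psi .
\end{aligned}
\end{equation}
Here $U\psi$ is the derivative of $\lambda$ covariantised with respect to the whole supergroup, so $\tr U=2\aD$.

We also need $\delta_\psi\bar\eta$. The curvature of $A-\frac12B$ is $F-\frac12\cG+(\Psi\bar\Psi)^\vee$. Since $\bar M$ is primary, the identity for $\nabla^2\bar M$ gives, at order $\psi\bp$,
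\begin{equation}
\delta^2\bar M=\tfrac12\tr(\gamma^a\Pi)\,\nabla_a\bar M+\tfrac12\sigma\,(\tr\Pi)\,\bar M-\Pi^\vee M^\vee\det\bar M .
\end{equation}
Evaluate the left-hand side with \eqref{dM}, and use $\gamma^a\Pi\gamma_a-\Pi=2\Pi^\vee$ and $(\gamma^a\Pi)^\vee=-\Pi^\vee\gamma^a$. The result is
\begin{equation}
\delta_\psi\bar\eta=\psi^c\big(-\tfrac12\gamma^a\nabla_a\bar M+\bar X+\tfrac12\sigma\bar M-M^\vee\det\bar M\big).
\end{equation}

From $\tilde\sigma=\sigma-\frac12\tr\bar MM$ we now get
\begin{equation}\label{dsig}
\delta_{\bp}\tilde\sigma=\tfrac12\bp\lambda+\tfrac12\bp\bar M\varrho-\tfrac14\bp\gamma^a\bar M\chi_a-\tfrac12\bar\eta M\bp^c .
\end{equation}
Define $\vartheta$ and $\bar\vartheta$ by $\bp\vartheta=\bar\eta M\bp^c$ and $\bar\vartheta\psi=\psi^c\bar M\eta$. Comparing \eqref{dsig} and its analogue for $\delta_\psi$ with \eqref{vec2}, we find
\begin{equation}\label{Lambda}
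\Lambda=-\tfrac12\gamma^a\bar M\chi_a-\vartheta,\qquad\bar\Lambda=\tfrac12\bar\chi_aM\gamma^a+\bar\vartheta .
\end{equation}
By \eqref{vec2}, $\tilde\aD$ is obtained from $\delta_\psi\delta_{\bp}\tilde\sigma$ by replacing $\Pi$ with the unit matrix. The four terms of \eqref{dsig} contribute, in order,
\begin{gather*}
\aD-\tfrac12\tr\bar XM,\qquad\tfrac14\tr\bar MX-\tfrac12\sigma s,\\
-\tfrac14\bar\chi^a\chi_a-\tfrac14\tr(\gamma^a\bar M\nabla_aM)+\tfrac34\tr\bar MX,\\
\tfrac14\tr(\gamma^a\nabla_a\bar M\,M)-\tfrac12\tr\bar XM-\tfrac12\sigma s+\det(\bar MM)+\bar\eta\eta .
\end{gather*}
Since $\det(\bar MM)=s^2-v^2$, their sum is \eqref{Dtilde}.

\subsection{Fermion Bilinears}\label{app:ferm}

On the backgrounds of Section \ref{sec:full}, $M=\rho$ is a constant multiple of the unit matrix, with $s=k^+$, $\sigma=k^-$ and $c/(1-c)=\sigma/s$. Put $\chi_a=\rho\zeta_a$ and $\zeta=E^a\zeta_a$, so that $\Phi=\psi+\zeta$. The definitions of $\vartheta$ and $\bar\vartheta$ imply $\bar\vartheta\vartheta=-s\,\bar\eta\eta$. Apart from $2\bar\Psi\Upsilon=2k^+\bar\Phi D_A\Phi$, the bilinears in \eqref{link} fall into three groups.

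\emph{Terms without an explicit $\psi$.} These are
\begin{equation}
\vol\,\big[4\bar\lambda\lambda-4c\,(\bar\lambda+\bar\Lambda)(\lambda+\Lambda)+8\sigma\bar\eta\eta-2\sigma s\,\bar\zeta^a\zeta_a\big].
\end{equation}
The field $\lambda$ appears nowhere else, and eliminating it replaces the first two terms by $-4(\sigma/s)\bar\Lambda\Lambda$. With \eqref{Lambda} the bracket becomes
\begin{equation}
-\frac{4\sigma}s\Big(\bar\vartheta-\frac s2\bar\zeta_a\gamma^a\Big)\Big(\vartheta-\frac s2\gamma^b\zeta_b\Big)+2\sigma s\,\bar\zeta_a(\gamma^a\gamma^b-\eta^{ab})\zeta_b .
\end{equation}
We see below that $\vartheta$ appears nowhere else either, so its equation removes the first term. By \eqref{ids}, the rest contributes $2p\,\bar\zeta E\zeta$.

\emph{Terms linear in $\psi$ or $\bp$.} The gravitino couplings in \eqref{BF} add up to $\sigma(\bp EE\Lambda+\bar\Lambda EE\psi)$, because $\lambda$ cancels by \eqref{sigma}. The supercovariant derivative $E^a\nabla_aM=\nabla M-\delta M$ in \eqref{Dtilde} contributes $\sigma\tr EE(\bar M\delta M-\delta\bar M\,M)$, which by \eqref{dM} equals
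\begin{equation}
\sigma\Big[\frac s2\,\bp\gamma^aEE\zeta_a-\bar\vartheta EE\psi-\frac s2\,\bar\zeta_aEE\gamma^a\psi+\bp EE\vartheta\Big].
\end{equation}
In the sum $\vartheta$ cancels. Using $[\gamma^a,EE]=4E^aE$, what remains is
\begin{equation}
\frac p2\big(\bp[\gamma^a,EE]\zeta_a+\bar\zeta_a[\gamma^a,EE]\psi\big)=-2p\,(\bp E\zeta+\bar\zeta E\psi).
\end{equation}

\emph{Terms $\bp E\psi$.} From \eqref{BF} their coefficient is $-\sigma^2+c\tilde\sigma^2+2\beta\tilde\sigma=-p-2\mu\beta$. In addition, $\omega$ has the torsion \eqref{torsion}, so that
\[
-2p\tr(EEK)=-p\tr(ED_AE)-p\,\bp E\psi .
\]
The total coefficient is $-2p-2\mu\beta$.

Altogether, one link contributes
\begin{equation}
2k^+\bar\Phi D_A\Phi+2p\,\big(\bar\zeta E\zeta-\bp E\zeta-\bar\zeta E\psi-\bp E\psi\big)-2\mu\beta\,\bp E\psi .
\end{equation}
After summing over the links, the last term cancels against the sum in \eqref{nu}. The torsion affects $\cL_{\rm SG}$ only at quartic order, since the Levi-Civita connection is a stationary point of $\tr(ER)$. Substituting $\zeta=\Phi-\psi$ gives \eqref{LF}.

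\end{document}
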